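\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bx}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Resource competition in randomly fluctuating environments\\ or\\ ``how many species can switching sustain?''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many species can coexist on $r$ essential resources with Monod kinetics, when the environment switches at random and coexistence must survive relative errors of size $\eps$ in the death rates. For one resource we give an exact formula for the maximal number, which grows like $\log(1/\eps)$. For $r\ge2$ the maximal number has order $\eps^{-(r-1)/r}$. If the growth functions themselves switch between $k$ regimes, both answers are multiplied by $k$. The upper bounds hold whatever drives the resources, and they are matched by stochastically persistent piecewise deterministic Markov processes.
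\end{abstract}

\paragraph{MSC:} 60J25; 92D25; 41A20; 41A46
\paragraph{Keywords:} Competitive exclusion, Paradox of the plankton, Stochastic persistence, Piecewise deterministic processes, Zolotarev numbers

{\small\tableofcontents}

\section{Introduction}

Dozens of phytoplankton species live together on a handful of nutrients, although competition in a constant environment is expected to leave at most one species per resource. Hutchinson \cite{Hut} proposed that the environment changes too often for exclusion to run its course.

For two species this mechanism is well understood. Cushing \cite{Cu} and de Mottoni and Schiaffino \cite{dMS} treated periodic Lotka--Volterra systems. Bena\"im and Lobry \cite{BL} classified the outcomes of random switching between two environments that favor the same species, and showed that coexistence is one of them (see also \cite{MZ}). Hening and Nguyen \cite{HN} obtained coexistence of two species on a single resource in this way. For more species there are sufficient conditions for persistence in terms of invasion rates \cite{WZ,Ben}, but these rates can rarely be computed.

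Hutchinson's question, however, is about large numbers of species. The known limits come from counting dimensions, an idea developed by Levins \cite{Lev}. If growth is linear in $r$ resources and the environment has $k$ states, then generically at most $kr$ species coexist; see \cite{MK,JH}, and \cite{HN} for a related exclusion theorem. With nonlinear growth the count gives no bound. Armstrong and McGehee \cite{AM} constructed models with any number of species on four resources, and Huisman and Weissing \cite{HW} found numerically that oscillations let many species share a few essential resources.

The usual objection to such examples is that they need finely tuned parameters \cite{SVVM}. Mesz\'ena et al.\ \cite{MGPM} and, for periodic environments, Barab\'as, Mesz\'ena and Ostling \cite{BMO} therefore study the size of the set of parameters that allow coexistence. They show that it shrinks as the species become more alike. This leads to a quantitative form of Hutchinson's question: \emph{how many species can a fluctuating environment sustain, if a given margin of error is required?} To our knowledge the answer was not known, even for one resource. We give it here for the standard model of resource competition \cite{Til,HW}.

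\subsection{Model, notation and presentation of main results}

Fix $\Lambda>1$. There are $n$ species with abundances $X_i$, and $r$ resources with concentrations $R_j$. An \emph{environment} consists of
\begin{itemize}
\item an exchange rate $D>0$ and a supply $S\in\RR_+^r$;
\item quotas $c_{ij}>0$ and death rates $d_i>0$;
\item maximal growth rates $m_i>0$ and half-saturation constants $K_{ij}\in[1,\Lambda]$.
\end{itemize}
Growth follows Monod's law and Liebig's law of the minimum,
\begin{equation}\label{monod}
f_i(R)=\min_{1\le j\le r}\frac{m_iR_j}{K_{ij}+R_j},
\end{equation}
and the dynamics is
\begin{equation}\label{model}
\dot R_j=D(S_j-R_j)-\sum_{i=1}^n c_{ij}f_i(R)X_i,\qquad
\dot X_i=X_i\,(f_i(R)-d_i).
\end{equation}
We call a map $f=(f_1,\dots,f_n)$ of the form \eqref{monod} a \emph{regime}.

A \emph{switched system} is a family of environments indexed by a finite set $\U$, together with an irreducible continuous time Markov chain $(I_t)$ on $\U$. At time $t$, equation \eqref{model} uses the parameters of environment $I_t$. Then $Z_t=(R(t),X(t),I_t)$ is a Markov process. We write $\bar d$ for the mean of the vector of death rates under the stationary law of $(I_t)$. The system \emph{has $k$ regimes} if $f$ takes at most $k$ values on $\U$. All other parameters may vary freely with the environment.

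The system is \emph{persistent} if there are $\theta>0$ and $A<\infty$ such that, for every initial condition with all $X_i(0)>0$,
\[
\limsup_{t\to\infty}\EE\sum_iX_i(t)^{-\theta}\le A
\quad\text{and}\quad
\limsup_{t\to\infty}\frac1t\int_0^t\sum_iX_i(s)^{-\theta}ds\le A\ \text{ a.s.}
\]
This implies both persistence in probability and almost sure persistence, as defined in \cite{BL}. The \emph{tolerance} of the system is the supremum of the $\eps\in[0,1)$ with the following property: for every $\vartheta\in[-\eps,\eps]^n$, the system obtained by multiplying the death rates of each species $i$ by $1+\vartheta_i$ is persistent. It is $0$ if there is no such $\eps$. We study
\[
N_{r,k}(\eps)=\sup\Big\{n:\ \begin{array}{l}\text{some switched system with $n$ species, $r$ resources}\\ \text{and $k$ regimes has tolerance greater than $\eps$}\end{array}\Big\}.
\]

Let $\mathbf K(x)=\int_0^1[(1-s^2)(1-x^2s^2)]^{-1/2}ds$, and let
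\[
\mu(x)=\frac\pi2\,\frac{\mathbf K(\sqrt{1-x^2})}{\mathbf K(x)}
\]
be the Gr\"otzsch modulus. It is a decreasing bijection from $(0,1)$ to $(0,\infty)$, and $\log(1/x)\le\mu(x)\le\log(4/x)$. Set
\[
\kappa=\frac{2}{\pi^2}\,\mu(\Lambda^{-1/2}).
\]
The letter $C$ denotes positive constants that depend only on $r$ and $\Lambda$.

\begin{theorem}\label{main}
For all $k\ge1$ and $0<\eps<1$ the following hold.
\begin{description}
\item[(i)] For one resource,
\[
N_{1,k}(\eps)=k\,\big\lceil\kappa\,\mu(\eps)\big\rceil .
\]
\item[(ii)] For $r\ge2$ resources,
\[
C^{-1}k\,\eps^{-(r-1)/r}\le N_{r,k}(\eps)\le C\,k\,\eps^{-(r-1)/r}.
\]
\end{description}
\end{theorem}

For small $\eps$ and large $\Lambda$, the number $\kappa\mu(\eps)$ is close to $\pi^{-2}\log(16\Lambda)\log(4/\eps)$. On one resource, each additional species therefore costs a fixed factor in precision. On two or more essential resources, polynomial precision is enough. The difference comes from the corners of the minimum in \eqref{monod}. The theorem also separates two mechanisms in Chesson's classification \cite{Che}: the storage effect contributes the factor $k$, and relative nonlinearity contributes the factor that depends on $\eps$.

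The systems giving the lower bounds in Theorem \ref{main} have constant death rates and a constant exchange rate, but their supplies and quotas fluctuate. The contrast between one and several resources remains when only the supply fluctuates. Let $N_r^*(\eps)$ be defined like $N_{r,1}(\eps)$, using only systems in which no parameter other than $S$ depends on the environment.

\begin{theorem}\label{mainsupply}
For all small enough $\eps$,
\[
\kappa\log\frac1\eps-C\log\log\frac1\eps\le N_1^*(\eps)\le\kappa\log\frac4\eps+1,
\]
and $N_r^*(\eps)\ge C^{-1}\eps^{-(r-1)/(3r-1)}$ for $r\ge2$. The lower bounds hold with the exchange rate and the quotas prescribed arbitrarily.
\end{theorem}

Section \ref{s:cone} attaches a convex cone to the growth functions and states how wide it can be. Section \ref{s:ext} shows that death rates outside the cone force extinction. Section \ref{s:pers} shows that one environment process can make the system persistent for all death rates in a given compact subset of the interior of the cone, and deduces the two theorems. Section \ref{s:ill} gives numerical values and comments. Section \ref{s:proofs} proves the propositions of Section \ref{s:cone}.

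Throughout, $\|\cdot\|$ is the supremum norm, $\one=(1,\dots,1)$, and $(e_i)$ is the standard basis. Inequalities, logarithms and exponentials of vectors are taken coordinatewise.

\section{The growth cone}\label{s:cone}

The \emph{growth cone} of regimes $f^1,\dots,f^k$ is the closed convex cone $\C\subset\RR_+^n$ spanned by the vectors $f^a(R)$, with $1\le a\le k$ and $R\in(0,\infty)^r$. It does not change when the regimes are multiplied by a positive constant. For $d\in(0,\infty)^n$ put
\[
\Bx(d,\eps)=\prod_{i=1}^n\big[(1-\eps)d_i,(1+\eps)d_i\big].
\]
The \emph{width} of $\C$ is the supremum of the $\eps\in[0,1)$ such that $\C$ contains some box $\Bx(d,\eps)$. For a single species it equals $1$.

A second notion is needed only for Theorem \ref{mainsupply}. For $n\ge2$, we say that $\C$ is \emph{$b$-selective} if for each species $h$ there is $g^h\in\RR^n$ with
\[
g^h_h=0,\qquad g^h_i\le-1\ \ (i\ne h),\qquad b\one\pm g^h\in\C .
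\]
Since $\C\subset\RR^n_+$, this forces $b\ge1$ and $-b\one\le g^h\le0$.

Define $E_0=1$, and define $E_\nu$ for integers $\nu\ge1$ by $\mu(E_\nu)=\nu/\kappa$. Then
\begin{equation}\label{Enu}
e^{-\nu/\kappa}\le E_\nu\le4e^{-\nu/\kappa}.
\end{equation}

\begin{proposition}[One resource]\label{p:one}
Let $r=1$ and $\nu\ge1$.
\begin{description}
\item[(i)] For any $k$ regimes there is a subspace $F\subset\RR^n$ of dimension at most $k\nu$ such that every $v\in\C$ admits $e\in F$ with $|v_i-e_i|\le E_\nu v_i$ for all $i$. If $n>k\nu$, the width of $\C$ is at most $E_\nu$.
\item[(ii)] There is a regime for $n=\nu+1$ species whose cone contains $\Bx(\one,E_\nu)$ and is $b$-selective for some $b\le C\nu^4$.
\end{description}
\end{proposition}

\begin{proposition}[Several resources]\label{p:many}
Let $r\ge2$.
\begin{description}
\item[(i)] If $0<\eps<1$ and $n\ge Ck\eps^{-(r-1)/r}$, the cone of any $k$ regimes has width at most $\eps$.
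\item[(ii)] For every integer $q\ge2$ there is a regime for $n=q^{r-1}$ species whose cone contains $\Bx(\one,\eta)$, with $\eta=C^{-1}q^{-r}$, and is $\eta^{-1}$-selective.
\end{description}
\end{proposition}

Examples with one regime give examples with $k$ regimes.

\begin{lemma}\label{l:copies}
If some regime for $n$ species has a cone of width greater than $\eps$, then so do some $k$ regimes for $kn$ species.
\end{lemma}

\begin{proof}
Take $k$ copies of the species. In regime $a$, leave copy $a$ unchanged and multiply the $m_i$ of the other copies by $\delta$. For $\delta=0$ the cone is the product of $k$ copies of the original cone, so its interior contains a box $\Bx(d,\eps')$ with $\eps'>\eps$. Each vertex of this box is interior to a cone spanned by finitely many growth vectors. Hence the vertices remain in the growth cone for small $\delta>0$.
\end{proof}

\section{Extinction}\label{s:ext}

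We first check that solutions are bounded. Let $\bar S$ exceed every coordinate of every supply. Let $c_*$ be the least of the quotas $c_{i1}$, let $D^*$ be the largest exchange rate, and let $a>0$ be a lower bound for all exchange and death rates. The function $Y=R_1+c_*\sum_iX_i$ satisfies $\dot Y\le D^*\bar S-aY$. Therefore
\begin{equation}\label{M}
M=\{(R,X)\in[0,\bar S]^r\times\RR_+^n:\ Y\le2D^*\bar S/a\}\times\U
\end{equation}
is compact and positively invariant, and every trajectory enters it within a time that depends only on the initial condition. This set does not depend on the $m_i$ or on the jump rates.

For a set $J$ of species, write $\C_J\subset\RR^J$ for the growth cone of these species alone, and $\bar d_J$ for the corresponding part of $\bar d$.

\begin{theorem}[Exclusion]\label{t:ext}
If $\bar d_J\notin\C_J$, then for every initial condition with $X(0)\in(0,\infty)^n$,
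\begin{equation}\label{ext}
\limsup_{t\to\infty}\frac1t\log\min_{i\in J}X_i(t)<0\quad\text{a.s.}
\end{equation}
In particular, the tolerance of a switched system is at most the width of its growth cone.
\end{theorem}

Tolerance refers to the worst perturbation. The next result shows that a logarithmic bound also holds for a typical perturbation. It allows a large pool of species, and the environment may be chosen after the perturbation is known.

\begin{theorem}[Large pools]\label{t:pool}
Let $r=k=1$. Fix a regime for $n$ species, $d\in(0,\infty)^n$ and $0<\eps<1$. Let $\vartheta_1,\dots,\vartheta_n$ be independent and uniform on $[-\eps,\eps]$, and let $\nu\ge1$ satisfy $4(\nu+1)n^2E_\nu\le\eps$. With probability at least $1-2^{-\nu}$ over $\vartheta$, the following holds. In every switched system with this regime and with $\bar d_i=(1+\vartheta_i)d_i$, every set $J$ of $2\nu$ species satisfies \eqref{ext}.
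\end{theorem}

By \eqref{Enu}, one can take $\nu\le C\log(2n/\eps)$.

\subsection{Proofs of Theorems \ref{t:ext} and \ref{t:pool}}

\subsubsection*{Proof of Theorem \ref{t:ext}}
This is the classical separation argument (compare \cite{HS,HN}). Choose $w\in\RR^J$ with $\langle w,v\rangle\ge0$ on $\C_J$ and $\langle w,\bar d_J\rangle<0$. By \eqref{model} and the ergodic theorem for $(I_t)$,
\[
\liminf_{t\to\infty}\frac1t\sum_{i\in J}w_i\log X_i(t)\ge-\langle w,\bar d_J\rangle>0\quad\text{a.s.}
\]
If $\bar X$ is an upper bound for all $X_i(t)$, then
\[
\sum_{i\in J}w_i\log\frac{X_i(t)}{\bar X}\le-\|w\|_1\log\min_{i\in J}\frac{X_i(t)}{\bar X}.
\]
This gives \eqref{ext}, which is incompatible with persistence. So if the tolerance exceeds $\eps$, then $\Bx(\bar d,\eps)\subset\C$. \qed

\begin{remark}
The proof uses only the equations for the $X_i$, the boundedness of $X$, and the convergence of the time averages of the death rates. The upper bounds in Theorem \ref{main} therefore also apply to periodic or chaotic forcing, to feedback control of the supply, and to self-sustained oscillations.
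\end{remark}

\subsubsection*{Proof of Theorem \ref{t:pool}}
Fix $J$ with $2\nu$ elements and divide coordinate $i$ by $d_i$. By Proposition \ref{p:one} (i), if $\bar d_J\in\C_J$ then $(1+\vartheta_i)_{i\in J}$ is within distance $2E_\nu$ of a deterministic subspace $F$ of dimension at most $\nu$.

Choose $\dim F$ coordinates for which the corresponding minor of a basis of $F$ has maximal modulus. By Cramer's rule, every other coordinate is, on $F$, a combination of the chosen ones with coefficients in $[-1,1]$. Given the $\vartheta_i$ at the chosen coordinates, each of the remaining ones must then lie in a prescribed interval of length $4(\nu+1)E_\nu$. There are at least $\nu$ of them, so this has probability at most $(2(\nu+1)E_\nu/\eps)^\nu\le(2n^2)^{-\nu}$. Sum over the at most $n^{2\nu}$ sets $J$, and apply Theorem \ref{t:ext}. \qed

\section{Persistence}\label{s:pers}

We now prove a converse to Theorem \ref{t:ext}. The main point is that the same environment process must work for all the perturbed death rates, and for all positive initial conditions.

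\begin{theorem}[Realization]\label{t:real}
Let $f^1,\dots,f^k$ be regimes with cone $\C$, let $\mathcal D$ be a compact subset of the interior of $\C$, and let $D>0$. For every large enough $W$ there is a switched system with regimes among $Wf^1,\dots,Wf^k$ and constant exchange rate $D$ that is persistent for every constant vector of death rates $d\in\mathcal D$. Its chain, supplies and quotas do not depend on $d$.
\end{theorem}

\begin{theorem}[Fluctuating supply]\label{t:supply}
Let $f$ be a regime for $n\ge2$ species whose cone contains $\Bx(\one,\eta)$, with $0<\eta<1$, and is $b$-selective. Fix any $D>0$ and any quotas $c_{ij}>0$. For every large enough $W$ there is a switched system with regime $Wf$ and death rates $\one$, in which only the supply fluctuates, and whose tolerance is at least $\eta/(64nb)$.
\end{theorem}

Both proofs use a standard drift criterion, of the kind found in \cite{BL,Ben}.

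\begin{lemma}\label{l:drift}
Let $V:\RR^n\to\RR$ be Lipschitz, with $V(y)-\max_i(-y_i)$ bounded below. Suppose that there are $T,\alpha>0$ and $V_*$ such that
\[
\EE_z V(\log X(T))\le V(\log x)-\alpha
\]
for all $z=(R,x,u)\in M$ with $x\in(0,\infty)^n$ and $V(\log x)\ge V_*$. Then the system is persistent.
\end{lemma}

\begin{proof}
Per capita growth rates are bounded. We may therefore start in $M$, and $V(\log X(t))$ changes by at most a constant $H$ over any time interval of length $T$.

Take $\theta\le\min(1/H,\alpha/(2H^2))$ and put $\Phi(z)=e^{\theta V(\log x)}$. Let $P_T$ be the transition operator. Since $e^s\le1+s+s^2$ for $|s|\le1$, we get
\[
P_T\Phi\le\rho\Phi+A,\qquad \rho=1-\theta\alpha/2,\qquad A=e^{\theta(V_*+H)}.
\]
Hence $\limsup_l\EE\Phi(Z_{lT})\le A/(1-\rho)$. Jensen's inequality gives $P_T\sqrt\Phi\le\sqrt\rho\sqrt\Phi+\sqrt A$. The martingale differences $\sqrt\Phi(Z_{(l+1)T})-P_T\sqrt\Phi(Z_{lT})$ are bounded in $L^2$, so their averages tend to $0$ almost surely. It follows that
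\[
\limsup_{l\to\infty}\frac1l\sum_{l'<l}\sqrt\Phi(Z_{l'T})\le\frac{\sqrt A}{1-\sqrt\rho}\quad\text{a.s.}
\]
For $lT\le t\le(l+1)T$, the sum $\sum_iX_i(t)^{-\theta/2}$ is at most a constant times $\sqrt\Phi(Z_{lT})$. This proves persistence with exponent $\theta/2$.
\end{proof}

We also use the following consequence of \eqref{monod}: in any one regime,
\begin{equation}\label{compare}
f_{i'}(R)\le\Lambda\,\frac{m_{i'}}{m_i}\,f_i(R)\qquad\text{for all }i,i',R.
\end{equation}

\subsection{Proof of Theorem \ref{t:real}}

Each environment will act as a threshold device. If all abundances are well below certain thresholds, the resources stay near the supply. If one abundance is well above its threshold, growth stops. We first find an average growth field with a Lyapunov function, then write it as a mixture of such devices, and finally average over the chain.

\medskip
\emph{Step 1: an average growth field.} By compactness there are finitely many vectors $v_1,\dots,v_q$ of the form $f^a(S)$, with $S\in(0,\infty)^r$, such that $\mathcal D$ is interior to the cone they span. They have positive coordinates and span $\RR^n$. For small $a_0>0$, the vector $d-a_0\sum_lv_l$ lies in this cone for all $d\in\mathcal D$. So each $d\in\mathcal D$ can be written
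\[
d=\sum_la_lv_l,\qquad a_0\le a_l\le a_1,
\]
with $a_0,a_1$ independent of $d$. For $\xi\in\RR_+^n$ put
\[
t_l(\xi)=\frac{\langle v_l,\xi\rangle}{\langle v_l,\one\rangle},\qquad
G(\xi)=\frac Wq\sum_{l=1}^q(1-t_l(\xi))_+^n\,v_l .
\]
Then
\[
\langle\xi-\one,G(\xi)-d\rangle=\sum_l\langle v_l,\one\rangle\,(t_l-1)\Big(\frac Wq(1-t_l)_+^n-a_l\Big).
\]
Let $0<\delta<1$ and $W\ge q(a_0+a_1)\delta^{-n}$. The product of the last two factors is at most $-a_0|t_l-1|$ if $t_l\ge1$ or $t_l\le1-\delta$. Otherwise it is at most $a_1\delta$. Therefore
\[
\langle\xi-\one,G(\xi)-d\rangle\le-a_0\sum_l|\langle v_l,\xi-\one\rangle|+(a_0+a_1)\delta\sum_l\langle v_l,\one\rangle .
\]
Since the $v_l$ span $\RR^n$, we can fix $\delta$ and $\alpha>0$ so that the right side is at most $-\alpha$ whenever $\|\xi-\one\|\ge1/2$. From now on $W$ is fixed.

Choose $A\ge2$ so large that all the $t_l(\xi)$ are at least $1$ as soon as one coordinate of $\xi$ is at least $A$. We use a truncation of Volterra's Lyapunov function,
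\[
V_0(y)=\sum_i\int_0^{y_i}\big(\min(e^s,A)-1\big)\,ds .
\]
Its gradient is Lipschitz and has norm at most $A$, and $V_0(y)\ge\max_i(-y_i)-1$. We have $\nabla V_0(y)=\xi-\one$ with $\xi=\min(e^y,A\one)$, and $G(\xi)=G(e^y)$. Hence
\begin{equation}\label{lyap}
\langle\nabla V_0(y),G(e^y)-d\rangle\le-\alpha\qquad\text{for }\|y\|\ge1,\ d\in\mathcal D .
\end{equation}

\medskip
\emph{Step 2: the environments.} Write $\xi<\zeta$ for strict inequality in every coordinate. If $\zeta$ is uniform on the simplex $\{\zeta>0:t_l(\zeta)<1\}$, then $\xi<\zeta$ has probability $(1-t_l(\xi))_+^n$. Draw independent pairs $(l_u,\zeta_u)$, with $l_u$ uniform on $\{1,\dots,q\}$ and $\zeta_u$ uniform on the simplex of index $l_u$. The multivariate Glivenko--Cantelli theorem shows that, for any $\delta'>0$ and all large $U$, some realization satisfies
\begin{equation}\label{GC}
\sup_{\xi\in\RR_+^n}\Big\|\frac1U\sum_{u=1}^UG_u(\xi)-G(\xi)\Big\|\le\delta',
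\qquad G_u(\xi)=Wv_{l_u}\one_{\{\xi<\zeta_u\}} .
\end{equation}
We may assume that for each $i$ the numbers $\log\zeta_{u,i}$ are distinct. Let their mutual distances exceed $2\gamma>0$.

Let $\U=\{1,\dots,U\}$. If $v_{l_u}=f^a(S)$, environment $u$ has regime $Wf^a$, supply $S$, and quotas
\[
c_{ij}=\zeta_{u,i}^{-L},
\]
where $L$ is a large parameter. The chain redraws its state uniformly from $\U$ at the times of a Poisson process of rate $\lambda$.

\medskip
\emph{Step 3: averaging.} Let $H$ bound all growth and death rates. Fix $T>0$, start from $(R,x,u_0)\in M$, and put $y=L^{-1}\log x$. Call $u$ \emph{ambiguous} if $|y_i-\log\zeta_{u,i}|<\gamma$ for some $i$. At most $n$ states are ambiguous.

Let $J\subset[0,T]$ be an interval between consecutive redraws, spent in a state $u$ that is not ambiguous, and let $Wf$ be the regime of $u$. There are two cases.

Suppose that $y_i\le\log\zeta_{u,i}-\gamma$ for all $i$. Then $c_{ij}X_i\le e^{-\gamma L+HT}$ on $J$, so consumption tends to $0$ uniformly as $L\to\infty$. At time $s$ after the start of $J$ we have $\|R-S\|\le\bar Se^{-Ds}+o(1)$, and $f$ is Lipschitz.

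Otherwise $y_i\ge\log\zeta_{u,i}+\gamma$ for some $i$, and $c_{i1}X_i\ge e^{\gamma L-HT}$ on $J$. Integrating the equation for $R_1$ gives
\[
\int_Jc_{i1}X_i\,Wf_i(R)\,dt\le\bar S(1+DT).
\]
So $\int_JWf_i(R)\,dt\to0$ uniformly as $L\to\infty$. By \eqref{compare} the same holds for all species.

In both cases, once $L$ is large,
\[
\Big\|\int_J\big(Wf(R)-G_u(e^y)\big)dt\Big\|\le H',
\]
where $H'$ depends only on $W$, the regimes, $\bar S$ and $D$.

The expected number of intervals is $1+\lambda T$. The expected time spent in state $u$ differs from $T/U$ by amounts whose moduli add up to at most $2/\lambda$. The expected time spent in ambiguous states is at most $nT/U+1/\lambda$. With \eqref{GC} we obtain
\begin{equation}\label{avg}
\Big\|\frac{\EE\log X(T)-\log x}{T}-\big(G(e^y)-d\big)\Big\|
\le\delta'+\frac{nH}U+\frac{3H}{\lambda T}+H'\Big(\lambda+\frac1T\Big).
\end{equation}
Choose successively $\delta'$ small, $U$ large, $\lambda$ small and $T$ large, so that the right side is at most $\alpha/(4nA)$.

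Set $V(\log x)=LV_0(L^{-1}\log x)$. Taylor's formula, \eqref{lyap} and \eqref{avg} give
\[
\EE V(\log X(T))-V(\log x)\le-\alpha T+\alpha T/4+O(1/L)\qquad\text{if }\|y\|\ge1,
\]
uniformly in the initial state and in $d\in\mathcal D$. For large $L$ the right side is at most $-\alpha T/2$. The condition $\|y\|\ge1$ holds when $V(\log x)$ is large, so Lemma \ref{l:drift} applies. \qed

\subsection{Proof of Theorem \ref{t:supply}}

Put $\eps=\eta/(64nb)$ and let $d\in\Bx(\one,\eps)$. We first construct a periodic supply, independent of $d$, and then replace it by a Markov chain.

The parameters are chosen in this order: a small $\delta>0$, finitely many supplies, a large $W$, and a large $L$. We write $y=L^{-1}\log X$. The set $M$ in \eqref{M} does not depend on $W$ or $L$, so we may assume $y\le\delta\one$ on $M$. The constants in the terms $O(\delta)$ do not depend on $\delta$, $W$, $L$, $d$ or the initial state in $M$.

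\medskip
\emph{Step 1: famines and feasts.} A \emph{famine of length $t$} consists of the supply $0$ during a time $Lt$. The resources then decay exponentially, so $y$ becomes $y-td+O(\delta)$.

For $v\in\C\setminus\{0\}$ we construct a \emph{feast of size $v$}. This is a finite sequence of supplies that maps $y$ to
\begin{equation}\label{feast}
y'=y+av+O(\delta),\qquad\text{where }a\in[0,1],\text{ and }a=1\text{ or }\max_iy'_i\ge-O(\delta).
\end{equation}
The number $a$ depends on the initial state.

Approximate $v$ by a positive combination of vectors $f(S)$, and run through these supplies in many identical rounds. This gives a piecewise constant supply $S(s)$, $0\le s\le\tau$, such that
\[
\Big\|\int_0^sf(S(s'))\,ds'-\frac s\tau v\Big\|\le\delta\qquad\text{for all }s\le\tau .
\]
The feast is this supply with time stretched by the factor $L/W$, where $W\ge\tau/\delta$. It lasts at most $\delta L$, so deaths change $y$ by $O(\delta)$.

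Let $t^*$ be the first time at which $\max_iy_i\ge-\delta$, or the end of the feast if there is no such time. Let $a$ be the fraction of the feast that has elapsed at $t^*$. Before $t^*$, consumption is exponentially small in $L$, so $R$ relaxes to the current supply at rate $D$. The state at $t^*$ is therefore $y+av+O(\delta)$.

If $a<1$, some coordinate $y_i$ is at least $-\delta$ at time $t^*$, and it stays below $\delta$. Hence the integral of $Wf_i(R)$ over the rest of the feast is $O(\delta)L$. By \eqref{compare} the same holds for all species, so $y$ changes by $O(\delta)$ after $t^*$. This proves \eqref{feast}.

We call the feast \emph{complete} if $a=1$. By \eqref{feast}, it is complete whenever $\max_i(y_i+v_i)$ is below a fixed negative constant and $\delta$ is small.

\medskip
\emph{Step 2: a window for each species.} The \emph{window of species $h$} consists of six phases:
\begin{enumerate}
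\item a famine of length $(1+2\eps)b$;
\item a feast of size $b\one+g^h$;
\item a feast of size $\frac12(\one+\eta e_h)$;
\item a famine of length $3b$;
\item a feast of size $b\one-g^h$;
\item a feast of size $3b\one$.
\end{enumerate}
All four vectors belong to $\C$. Phases 1 and 2 lower every species except $h$. Phase 3 then gives $h$ a small advantage, unless $h$ is already abundant. Phases 4 and 5 undo the lowering, and phase 6 restores the total abundance.

Let $y$ and $y'$ be the states before and after the window. We have $1+\eps/2\le(1+2\eps)d_i\le1+4\eps$ and $g^h\le0$. So phase 2 is complete, and the state $y''$ after it satisfies
\begin{equation}\label{phase2}
y+g^h-(4\eps b+O(\delta))\one\le y''\le y+g^h .
\end{equation}
Let $a$ be the fraction in \eqref{feast} for phase 3. Since coordinate $h$ stays below $\delta$, the first inequality in \eqref{phase2} gives $y_h+\eta a/2\le5\eps b$. Thus
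\begin{equation}\label{top}
y+\tfrac12\eta a\,e_h\le5\eps b\,\one .
\end{equation}
If $y_h\le-2$, the second inequality in \eqref{phase2} gives $y''+\frac12(\one+\eta e_h)\le(\delta-\frac12)\one$, and so $a=1$.

Phase 5 is complete, because $b\one-g^h\le2b\one$ and phase 4 has just lowered every coordinate by at least $3b(1-\eps)-O(\delta)$. Let $a'$ be the fraction for phase 6. Adding the six contributions gives
\[
\big\|y'-y-\gamma\one-\tfrac12\eta a\,e_h\big\|\le5\eps b,\qquad
\gamma=\tfrac a2+3ba'-(2+2\eps)b .
\]
If $a'=1$, then $\gamma>0$. If $a'<1$, then $\max_iy'_i\ge-O(\delta)$, and \eqref{top} yields $\gamma\ge-11\eps b$. In both cases
\begin{equation}\label{window}
y'\ge y+\tfrac12\eta a\,e_h-16\eps b\,\one,\qquad\text{with }a=1\text{ if }y_h\le-2 .
\end{equation}

One \emph{period} consists of the windows $h=1,\dots,n$ in turn. The losses in \eqref{window} add up to $16n\eps b=\eta/4$ over a period. A species whose coordinate is at most $-2$ when its window opens gains at least $\eta/4$ over the period. Any other species ends the period above $-3$. So over one period
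\begin{equation}\label{period}
\min_iy_i(\text{end})\ge\min\Big(\min_iy_i(\text{start})+\frac\eta4,\,-3\Big).
\end{equation}

\medskip
\emph{Step 3: the Markov chain.} Let $S^{\rm per}$ be this supply and $P$ its period. Put $V(\log x)=-\min_i\log x_i$. Choose an integer $l$ with $lL\eta/4\ge2P+2$, and let $T=(l+1)P$. Any time interval of length $T$ consists of $l$ full periods and a remainder of total length $P$, during which $V$ increases by at most $2P$. By \eqref{period}, whatever the initial phase, $V$ decreases by at least $2$ in time $T$ if it starts above $3L+lL\eta/4$.

Now let $(I_t)$ jump from $u$ to $u+1$ at rate $U/P$ on $\mathbb Z/U\mathbb Z$, and give state $u$ the supply $S^{\rm per}(uP/U)$. By the law of large numbers for the Poisson process,
\[
\int_0^T\big\|S^{\rm per}(I_tP/U)-S^{\rm per}(t+I_0P/U)\big\|\,dt\longrightarrow0
\]
in probability as $U\to\infty$, uniformly in $I_0$. The vector fields are Lipschitz on the compact set $M$. By Gronwall's lemma, the random and periodic resource trajectories are then close on $[0,T]$, uniformly in the initial state and in $d$.

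The increment $\log X(T)-\log x=\int_0^T(Wf(R)-d)\,dt$ is bounded and depends continuously on the resource trajectory. So for large $U$, the expectation of $V(\log X(T))$ is within $1$ of its value under the periodic supply. Lemma \ref{l:drift} applies with $\alpha=1$. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{mainsupply}}

If a cone has width greater than $\eps$, its interior contains a box $\Bx(d,\eps')$ with $\eps'>\eps$. Theorems \ref{t:ext} and \ref{t:real} therefore show that $N_{r,k}(\eps)$ is the largest $n$ for which some $k$ regimes have a cone of width greater than $\eps$.

Let $r=1$ and $\nu=\lceil\kappa\mu(\eps)\rceil$, so that $E_\nu\le\eps<E_{\nu-1}$. Proposition \ref{p:one} (i) gives $N_{1,k}(\eps)\le k\nu$. There is a regime for $\nu$ species with width at least $E_{\nu-1}$: this is trivial if $\nu=1$, and follows from Proposition \ref{p:one} (ii) otherwise. Lemma \ref{l:copies} gives $N_{1,k}(\eps)\ge k\nu$.

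For $r\ge2$ the upper bound is Proposition \ref{p:many} (i). For small $\eps$, the lower bound follows from Proposition \ref{p:many} (ii), with $q$ of order $\eps^{-1/r}$, and Lemma \ref{l:copies}. For the remaining $\eps$ it follows from $N_{r,k}(\eps)\ge k$. This proves Theorem \ref{main}.

The upper bound in Theorem \ref{mainsupply} holds because $N_1^*\le N_{1,1}$. For the lower bounds, apply Theorem \ref{t:supply} to the regimes of Propositions \ref{p:one} (ii) and \ref{p:many} (ii). For $r=1$ we get $\nu+1$ species with tolerance at least $C^{-1}\nu^{-5}e^{-\nu/\kappa}$. For $r\ge2$ we get $q^{r-1}$ species with tolerance at least $C^{-1}q^{-(3r-1)}$. Solving for $\nu$ and $q$ gives the stated bounds. \qed

\section{Illustrations}\label{s:ill}

For two species on one resource, Theorem \ref{main} (i) has a simple interpretation. As $R$ varies, the ratio $f_1/f_2$ changes by a factor of at most $\Lambda$. Over a box $\Bx(d,\eps)$, the ratio $d_1/d_2$ changes by the factor $(1+\eps)^2/(1-\eps)^2$. The two factors agree at $\eps=(\sqrt\Lambda-1)/(\sqrt\Lambda+1)$, which is $E_1$.

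The formula gives the following values of $N_{1,1}(\eps)$.
\[
\begin{array}{l|cccc}
 & \eps=10^{-1} & \eps=10^{-2} & \eps=10^{-3} & \eps=10^{-6}\\ \hline
\Lambda=10 & 2 & 4 & 5 & 8\\
\Lambda=10^2 & 3 & 5 & 7 & 12\\
\Lambda=10^4 & 5 & 8 & 11 & 19
\end{array}
\]
Suppose, for example, that half-saturation constants vary by a factor of $100$. Then fluctuations of one nutrient can sustain five species with a margin of one percent, but not six. Thirty species would need death rates tuned to better than $10^{-16}$. By contrast, the best tolerance for $n$ species has order $n^{-2}$ on two essential resources and $n^{-3/2}$ on three.

\begin{remark}
In the systems we construct for $r=k=1$, the concentration at which $Wf_i=d_i$ does not depend on the environment. For almost every $d$, Hsu's theorem \cite{Hsu} shows that only the species with the lowest such concentration can survive in a frozen environment. Thus all environments favor the same species, and switching nevertheless maintains all $n$. This is a many-species form of the phenomenon in \cite{BL}.
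\end{remark}

\begin{remark}
The extremal systems are designed for the purpose. They have many states and large maximal growth rates, and in Theorem \ref{t:real} the quotas vary widely. They show that the upper bounds cannot be improved, and are not meant to describe a typical lake. When $r\ge2$ and only the supply fluctuates, we do not determine the exponent: it lies between $(r-1)/(3r-1)$ and $(r-1)/r$.
\end{remark}

\section{Proofs of Propositions \ref{p:one} and \ref{p:many}}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:one}}

We use Zolotarev's solution of his third problem in the following form; see \cite[Chapter 9]{Akh}, \cite[Section 3]{BT} and \cite[Section 3.1]{Mou}. Let $\ell=\sqrt{1-1/\Lambda}$, and let
\[
\tau(s)=\sqrt\Lambda\;\mathrm{dn}\big(s\mathbf K(\ell)/\nu;\ell\big),
\]
where $\mathrm{dn}$ is the Jacobi elliptic function of modulus $\ell$. On $[0,\nu]$, the function $\tau$ decreases from $\sqrt\Lambda$ to $1$. Put
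\[
t_i=\tau(i-1)\quad(1\le i\le\nu+1),\qquad
B(t)=\prod_{j=1}^\nu\frac{t-\tau(j-\frac12)}{t+\tau(j-\frac12)} .
\]
Then there is $\beta\in(0,1)$ such that
\begin{equation}\label{zol}
|B|\le\beta\ \text{ on }[1,\sqrt\Lambda],\qquad B(t_i)=(-1)^{i-1}\beta,\qquad\frac{2\beta}{1+\beta^2}=E_\nu .
\end{equation}

\medskip
\emph{Proof of (i).} We use the known low-rank approximation of the Cauchy kernel \cite{BT,Mou}. Since $B(-t)=1/B(t)$, we can write
\[
\frac{2B(t)}{1+B(t)^2}=\Psi(t^2),
\]
where $\Psi=P/Q$, with $P$ and $Q$ coprime real polynomials of degree at most $\nu$. By \eqref{zol}, $|\Psi|\le E_\nu$ on $[1,\Lambda]$. Since $|B|=1$ on the imaginary axis, $|\Psi|\ge1$ on $(-\infty,0)$. For $R>0$,
\[
\frac1{K+R}\Big(1-\frac{\Psi(K)}{\Psi(-R)}\Big)=\frac{Q(K)P(-R)-P(K)Q(-R)}{(K+R)\,Q(K)\,P(-R)}=\frac{p_R(K)}{Q(K)},
\]
where $p_R$ is a polynomial of degree less than $\nu$.

Let $F$ be spanned by the vectors $(m_ip(K_i)/Q(K_i))_i$, where $\deg p<\nu$ and $(m,K)$ runs over the $k$ regimes. Then $\dim F\le k\nu$, and each vector $v=f^a(R)$ admits $e\in F$ with $|v_i-e_i|\le E_\nu v_i$ for all $i$. This property passes to positive combinations and to limits, so it holds on $\C$.

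If $n>k\nu$, choose $w\ne0$ orthogonal to $F$. Then $|\langle w,v\rangle|\le E_\nu\sum_i|w_i|v_i$ on $\C$. If $\Bx(d,\eps)\subset\C$, apply this to $v_i^\pm=(1\pm\eps\sgn w_i)d_i$:
\[
2\eps\sum_i|w_i|d_i=\langle w,v^+-v^-\rangle\le2E_\nu\sum_i|w_i|d_i .
\]
Hence $\eps\le E_\nu$.

\medskip
\emph{Proof of (ii).} Take $K_i=t_i^2$ and $m_i=t_i$, so that $f_i(R)/R=t_i/(t_i^2+R)$. This is the Poisson kernel of the right half-plane. A nonnegative harmonic function $\phi$ on that half-plane satisfies
\[
\phi(t)=at+\int_\RR\frac{t}{t^2+s^2}\,\sigma(ds)\qquad(t>0)
\]
for some $a\ge0$ and some positive measure $\sigma$ \cite[Chapter 7]{ABR}. Letting $R\to\infty$ and $R\to0$ shows that $(t_i)_i$ and $(1/t_i)_i$ belong to $\C$. Therefore
\begin{equation}\label{harm}
(\phi(t_i))_i\in\C\quad\text{for every nonnegative harmonic $\phi$ on }\{\operatorname{Re}t>0\}.
\end{equation}
We have $|B|<1$ on this half-plane. Applying \eqref{harm} to
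\[
\phi_\pm=\frac{1-\beta^2}{1+\beta^2}\,\operatorname{Re}\frac{1\pm B}{1\mp B}
\]
and using \eqref{zol}, we find that the two alternating vertices $(1\pm(-1)^{i-1}E_\nu)_i$ of $\Bx(\one,E_\nu)$ lie in $\C$.

We claim that the whole box then lies in $\C$. A vector $w$ belongs to the dual cone of $\C$ if and only if
\[
P_w(R)=\sum_iw_it_i\prod_{j\ne i}(t_j^2+R)
\]
is nonnegative on $(0,\infty)$. The map $w\mapsto P_w$ is a linear bijection onto the polynomials of degree at most $\nu$, with inverse
\begin{equation}\label{winv}
w_i=\frac{P_w(-t_i^2)}{t_i\prod_{j\ne i}(t_j^2-t_i^2)} .
\end{equation}
A nonzero polynomial that is nonnegative on $(0,\infty)$ is a positive multiple of a product of factors of three kinds: $(R-a)^2$ with $a>0$; $R+a$ with $a\ge0$; and irreducible quadratics. The last can be written $(R-a)^2+a'R$ with $a,a'>0$. Expanding the product writes the polynomial as a sum of polynomials, of no larger degree, that are nonnegative on $(0,\infty)$ and have all their roots in $[0,\infty)$.

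Each summand has constant sign on $(-\infty,0)$. By \eqref{winv}, the coordinates of the corresponding $w$ alternate in sign. For such a $w$, the minimum of $\langle w,\cdot\rangle$ on the box is attained at an alternating vertex, and so is nonnegative. Thus every element of the dual cone is nonnegative on the box, which proves the claim.

Finally, put
\[
b=\max_{i\ne h}\Big(\frac{t_i+t_h}{t_i-t_h}\Big)^2,\qquad
g_i^h=-b\,\Big(\frac{t_i-t_h}{t_i+t_h}\Big)^2 .
\]
The function $((t-t_h)/(t+t_h))^2$ is holomorphic and bounded by $1$ on the half-plane, so \eqref{harm} gives $b\one\pm g^h\in\C$. Hence $\C$ is $b$-selective. On $[0,\mathbf K(\ell)]$ we have
\[
|\mathrm{dn}'(s)|=\ell^2\,\mathrm{sn}(s)\,\mathrm{cn}(s)\ge C^{-1}s(\mathbf K(\ell)-s).
\]
Consecutive $t_i$ therefore differ by at least $C^{-1}\nu^{-2}$, and $b\le C\nu^4$. \qed

\subsection{Proof of Proposition \ref{p:many}}

\subsubsection*{An approximation lemma}

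Let $\G_r$ be the set of functions on $[0,1]^r$ of the form
\[
g(x)=\psi\Big(\max_{1\le j\le r}(x_j-\rho_j)\Big),
\]
where $\min_j\rho_j=0$, and $\psi$ is holomorphic on $\{|z|<8\}$, real on the real axis, and bounded by $1$. Put $\alpha_1=1/4$, and $\alpha_r=(r-1)/r$ for $r\ge2$.

\begin{lemma}\label{l:approx}
For every finitely supported probability measure $\sigma$ on $[0,1]^r$ and every $\delta>0$, there is a space $F$ of real functions with $\dim F\le C\delta^{-\alpha_r}$ such that every $g\in\G_r$ is within distance $\delta$ of $F$ in $L^1(\sigma)$.
\end{lemma}

The constant does not depend on $\sigma$. This matters because the species may be placed anywhere. The proof uses partitions adapted to $\sigma$, in the manner of Birman and Solomyak \cite{BS}, together with an induction on $r$.

\begin{proof}
For $\delta\ge1$ take $F=\{0\}$, and assume from now on that $\delta<1$. If $r=1$, Taylor polynomials of degree $O(1+\log(1/\delta))$ suffice. Let $r\ge2$ and $p=r-1$.

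\medskip
\emph{Step 1: removing the diagonal direction.} Put $y=x-x_r\one$, which lies in $\Omega=[-1,1]^p\times\{0\}$, and let $u(y)=\max_j(y_j-\rho_j)\in[-1,1]$. Then
\[
g(x)=\psi(u(y)+x_r)=\sum_{l\ge0}(x_r/2)^l\,\psi_l(u(y)),\qquad\psi_l=2^l\psi^{(l)}/l! .
\]
By Cauchy's estimates, $|\psi_l|\le1$ on $\{|z|<6\}$.

It suffices to prove the lemma for the functions $\varphi(u(y))$ on $\Omega$, where $\varphi$ is holomorphic and bounded by $1$ on $\{|z|<6\}$. Indeed, we can then approximate $\psi_l(u(y))$ with accuracy $\delta_l=\frac14(3/2)^l\delta$, using the space $\{0\}$ once $\delta_l\ge1$. The total error is at most $\sum_l2^{-l}\delta_l=\delta$, and the total dimension is at most $\sum_lC\delta_l^{-\alpha_r}\le C\delta^{-\alpha_r}$. We now write $\sigma$ for the image measure on $\Omega$.

\medskip
\emph{Step 2: regular cubes.} For $l\ge0$, partition $\Omega$ into dyadic cubes of side $2^{-l}$, the cubes of \emph{level} $l$. Let $Q$ have level $l\ge1$ and lower corner $y^Q$. On $Q$ write $y=y^Q+2^{-l}\tilde x$, with $\tilde x\in[0,1]^r$ and $\tilde x_r=0$. Put
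\[
\tilde\rho_j=2^l\big(u(y^Q)-y_j^Q+\rho_j\big),
\]
so that $\min_j\tilde\rho_j=0$. Since $|\varphi'|\le1$ on $\{|z|<5\}$, we have on $Q$
\begin{equation}\label{zoom}
\varphi(u(y))=\varphi(u(y^Q))+8\cdot2^{-l}\,\tilde\psi\Big(\max_j(\tilde x_j-\tilde\rho_j)\Big),
\end{equation}
where $\tilde\psi$ is holomorphic and bounded by $1$ on $\{|z|<8\}$.

Call $Q$ \emph{regular} (for the given $\rho$) if $\tilde\rho_j\ge1$ for some $j$. This index can then be dropped from the maximum. So the last factor in \eqref{zoom} is an element of $\G_{r-1}$ in the other $r-1$ coordinates of $\tilde x$.

Let $\mathcal S_0$ consist of all cubes of level $0$. Let $\mathcal S_{l+1}$ consist of the children of cubes in $\mathcal S_l$ that are not regular, and let $\Omega_l$ be the union of the cubes in $\mathcal S_l$. If $l\ge1$ and $Q\in\mathcal S_l$, then $|\tilde\rho_j-\tilde\rho_r|<1$ for all $j$, that is,
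\[
|y^Q_j-(\rho_j-\rho_r)|<2^{-l}.
\]
Hence any two cubes in $\mathcal S_l$ touch. This is also true for $l=0$. Writing $Q^*$ for the union of $Q$ and the cubes of the same level that touch it, we get
\begin{equation}\label{touch}
\Omega_l\subset Q^*\qquad\text{for every }Q\in\mathcal S_l .
\end{equation}

\medskip
\emph{Step 3: the space $F$.} For $Q$ of level $l$ put $w(Q)=2^{-l}\sigma(Q^*)$. Call $Q$ \emph{heavy} if $w(Q)>\delta$. This notion does not depend on $\rho$ or $\varphi$. Fix $\gamma>0$ such that $a=(1+\gamma)\alpha_{r-1}<\alpha_r$.

For each heavy cube $Q$ and each child $Q'$ with $\sigma(Q')>0$, put into $F$ the following functions, extended by $0$ outside $Q'$:
\begin{itemize}
\item the constants;
\item for each $j$, the space given by the induction hypothesis in the coordinates of $\tilde x$ other than $j$, for the normalized restriction of $\sigma$ to $Q'$ and the accuracy $(\delta/w(Q))^{1+\gamma}$.
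\end{itemize}
Then $\dim F\le C\sum_{Q\text{ heavy}}(w(Q)/\delta)^a$.

At level $l$ there are $2^{p(l+1)}$ cubes, and their weights add up to at most $3^p2^{-l}$. By H\"older's inequality, level $l$ contributes at most $C2^{l(p-ra)}\delta^{-a}$ to the sum. Since $(w/\delta)^a\le w/\delta$ for heavy cubes, it also contributes at most $C2^{-l}/\delta$. Use the first bound when $2^l\le\delta^{-1/r}$ and the second otherwise. As $p-ra>0$, both geometric series are at most $C\delta^{-p/r}$. Thus $\dim F\le C\delta^{-\alpha_r}$.

\medskip
\emph{Step 4: the error.} Put $b_l=2^{-l}\sigma(\Omega_l)$. Then $b_0=1$ and $b_{l+1}\le b_l/2$. Let $l_0\ge1$ be the first index with $b_{l_0}\le\delta$. For $l<l_0$, \eqref{touch} shows that every $Q\in\mathcal S_l$ satisfies $w(Q)\ge b_l>\delta$, and so is heavy.

The set $\Omega$ is the disjoint union of $\Omega_{l_0}$ and of the regular children of the cubes in $\mathcal S_0,\dots,\mathcal S_{l_0-1}$. By \eqref{zoom} and the choice of $F$, the total error on the regular children of the cubes in $\mathcal S_l$ is at most
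\[
4\cdot2^{-l}\sigma(\Omega_l)\,(\delta/b_l)^{1+\gamma}=4\delta\,(\delta/b_l)^\gamma\le4\delta\,2^{-\gamma(l_0-1-l)} .
\]
The cubes in $\mathcal S_{l_0}$ are children of heavy cubes. On them we keep only the constant in \eqref{zoom}, with total error at most $8b_{l_0}\le8\delta$. The sum of all errors is at most $C\delta$. Replacing $\delta$ by $\delta/C$ completes the induction.
\end{proof}

\subsubsection*{Proof of (i)}

Suppose that $\Bx(d,\eps')\subset\C$, and let $\delta=\eps/14$. Partition a cube containing $[0,\log\Lambda]^r$ into at most $C$ cubes of side $1/8$.

Fix a regime and one of these cubes, with lower corner $x^0$. Let $J$ be the set of species whose vector $(\log K_{ij})_j$ lies in this cube. For $i\in J$ write $\log K_{ij}=x^0_j+x_{ij}/8$, with $x_i\in[0,1]^r$. Given $R\in(0,\infty)^r$, put $\tau=\max_je^{x^0_j}/R_j$, and define $\rho_j\ge0$ by $e^{x_j^0}/R_j=\tau e^{-\rho_j/8}$. Then
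\[
f_i(R)=\frac{6m_i}{1+\tau}\,\psi\Big(\max_j(x_{ij}-\rho_j)\Big),\qquad
\psi(z)=\frac{1+\tau}{6(1+\tau e^{z/8})} .
\]
For $|z|<8$ we have $\operatorname{Re}e^{z/8}\ge e^{-1}\cos1>1/6$, so $|\psi|\le1$. Also $\psi\ge1/7$ on $[0,1]$.

If $J$ is not empty, apply Lemma \ref{l:approx} with $\sigma$ proportional to $\sum_{i\in J}(m_i/d_i)\delta_{x_i}$. We obtain a subspace of $\RR^J$ of dimension at most $C\delta^{-\alpha_r}$ that contains, for every $R$, a vector $e$ with
\[
\sum_{i\in J}\frac{|f_i(R)-e_i|}{d_i}\le7\delta\sum_{i\in J}\frac{f_i(R)}{d_i}.
\]
Let $F\subset\RR^n$ be the sum of these subspaces over all cubes and regimes. Then $\dim F\le Ck\eps^{-\alpha_r}$. Taking positive combinations and limits, every $v\in\C$ admits $e\in F$ with
\begin{equation}\label{l1}
\sum_i\frac{|v_i-e_i|}{d_i}\le7\delta\sum_i\frac{v_i}{d_i}.
\end{equation}

Suppose that $n\ge2\dim F$. Let $w$ be an extreme point of the polytope
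\[
\Big\{w\in[-1,1]^n:\ \sum_iw_ie_i/d_i=0\text{ for all }e\in F\Big\}.
\]
At least $n-\dim F$ of its coordinates equal $\pm1$, so $\|w\|_1\ge n/2$. Apply \eqref{l1} to $v^\pm_i=(1\pm\eps'\sgn w_i)d_i$:
\[
\eps'n\le2\eps'\|w\|_1=\sum_iw_i\frac{v_i^+-v_i^-}{d_i}\le14\delta n=\eps n .
\]
Hence $\eps'\le\eps$, and the width is at most $\eps$.

\subsubsection*{Proof of (ii)}

Let $p=r-1$ and $a=\Lambda^{1/q}$. Index the species by $i\in\mathcal I=\{0,\dots,q-1\}^p$, and take
\[
m_i=1,\qquad K_{ij}=\Lambda a^{-i_j}\ \ (j\le p),\qquad K_{ir}=1 .
\]
As $s\to0$, $f_i(sR)/s\to\min_jR_j/K_{ij}$. For $h\in\mathcal I$ and $\tau\in\{0,-1\}$, choose $R_j=\Lambda a^{-h_j}$ for $j\le p$, and $R_r=a^\tau$. This shows that $\C$ contains the vector $v^{h,\tau}$ defined by
\[
v_i^{h,\tau}=a^{\min(\tau,\;i_1-h_1,\;\dots,\;i_p-h_p)} .
\]
These vectors satisfy
\[
v_i^{h,0}-v_i^{h,-1}=(1-a^{-1})\,\one_{\{i\ge h\}} .
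\]
By inclusion and exclusion, any $\vartheta\in[-1,1]^{\mathcal I}$ can be written $\vartheta_i=\sum_{h\le i}\beta_h$ with $|\beta_h|\le2^p$. Put $d=\sum_h(v^{h,0}+v^{h,-1})$. Then $0<d_i\le2n$, and
\[
d+2^{-p}(1-a^{-1})\,\vartheta=\sum_h\Big((1+2^{-p}\beta_h)\,v^{h,0}+(1-2^{-p}\beta_h)\,v^{h,-1}\Big)\in\C .
\]
Since $2^{-p}(1-a^{-1})/(2n)\ge C^{-1}q^{-r}$, the cone contains $\Bx(d,\eta)$ with $\eta=C^{-1}q^{-r}$. Replacing $m_i$ by $1/d_i$ turns this box into $\Bx(\one,\eta)$. With $g^h=e_h-\one$ we then have $\eta^{-1}\one\pm g^h\in\C$, so the cone is $\eta^{-1}$-selective. \qed

\end{document}
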